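\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ni}{{\bf N}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf A short proof that diffusion determines the manifold}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Arendt, Biegert and ter Elst that a
lattice homomorphism with dense range, which intertwines the Dirichlet heat
semigroups of two connected Riemannian manifolds that are regular in capacity,
is a multiple of the composition with an isometry.
The proof uses no potential theory and no geometric measure theory.
\end{abstract}

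\section{Introduction} \label{S1}

The spectrum of the Laplacian does not determine a Riemannian manifold
\cite{Mil}, nor even a planar domain \cite{GWW}, so the question of Kac
\cite{Kac} has a negative answer.
In other words, two heat semigroups can be unitarily equivalent although the
underlying spaces differ.
Arendt \cite{Are} discovered that the answer changes if the equivalence is
required to respect the order instead of the inner product.
His result concerns Euclidean domains.
Arendt, Biegert and ter Elst \cite{ABE} proved it for Riemannian manifolds,
which may be incomplete and have infinite volume.
The purpose of this note is to give a simpler proof of their theorem, with the
same hypotheses and the same conclusions.

We follow the notation of \cite{ABE}.
Manifolds are smooth, $\sigma$-compact and without boundary, and functions are
real valued.
The Riemannian measure of a set $A$ is written~$|A|$.
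For a Riemannian manifold $M$ the space $H^1_\loc(M)$ is defined through charts,
$H^1(M)$ is the Hilbert space of those $\varphi \in H^1_\loc(M)$ for which
$\int (\varphi^2 + |\nabla \varphi|^2)$ is finite, and $H^1_0(M)$ is the closure
of the test functions in $H^1(M)$.
The form $\int \nabla \varphi \cdot \nabla \psi$ with domain $H^1_0(M)$ defines a
positive self-adjoint operator $\Delta$ in $L_2(M)$, the
{\bf Dirichlet Laplace--Beltrami operator}.
Thus $H^1_0(M) = D(\Delta^{1/2})$.
The {\bf heat semigroup} $S_t = e^{-t\Delta}$ extends consistently to a
$C_0$-semigroup of contractions on $L_p(M)$ for each $p \in [1,\infty)$
(\cite{Dav} Theorem~1.4.1).

Given two manifolds $M_1$ and $M_2$, we write $\Delta_j$ and $S^{(j)}$ for these
objects on $M_j$.
An operator $U \colon L_p(M_1) \to L_p(M_2)$ is called {\bf intertwining} if
\[
U S^{(1)}_t = S^{(2)}_t U
\]
for all $t > 0$.
It is a {\bf lattice homomorphism} if it is linear and preserves the minimum
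$\varphi \wedge \psi$ of any two functions, and an {\bf order isomorphism} if in
addition it is bijective.
Lattice homomorphisms between $L_p$-spaces are positive, hence bounded
(\cite{AB} Theorem~12.3).
By an {\bf isometry} we mean a $C^\infty$-diffeomorphism which preserves the
metric tensors.

\begin{thm}[\cite{ABE} Theorem~1.1] \label{tmain}
Let $p \in [1,\infty)$ and suppose that the Riemannian manifolds $M_1$ and $M_2$
are connected and regular in capacity.
The following are equivalent.
\begin{itemize}
\item[\rm\bf I.]
There is an isometry from $M_2$ onto $M_1$.
\item[\rm\bf II.]
There is an intertwining lattice homomorphism $U \colon L_p(M_1) \to L_p(M_2)$
with dense range.
\end{itemize}
Every $U$ as in Condition~{\rm II} is an order isomorphism, and is given by
$U \varphi = c \, \varphi \circ \tau$ for all $\varphi \in L_p(M_1)$, with a
constant $c > 0$ and an isometry $\tau \colon M_2 \to M_1$.
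\end{thm}

The regularity hypothesis has the following meaning.
Let $\widetilde M$ be the completion of a connected Riemannian manifold $M$ for
its Riemannian distance and let $C_0(\widetilde M)$ be the uniform closure of
$C_c(\widetilde M)$.
Then $M$ is {\bf regular in capacity} if each $\varphi \in C_0(\widetilde M)$
with $\varphi|_M \in H^1_0(M)$ vanishes on $\widetilde M \setminus M$.
For a complete manifold this condition is void.

In \cite{ABE} it is first shown that $U \varphi = h \cdot (\varphi \circ \tau)$
on an open set $\Omega \subset M_2$, where $h$ is locally constant.
The main work is the passage from $\Omega$ to $M_2$.
There the complements of $\Omega$ and $\tau(\Omega)$ are shown to have capacity
zero, and then, by a Poincar\'e inequality and a covering theorem, to be null for
the Hausdorff measure of codimension one.
A removability theorem for Sobolev functions yields that $\Omega$ is connected
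and that $\tau$ preserves distances.
Finally $\tau$ is extended and the extension is shown to be smooth.
Arendt and ter Elst \cite{AE} gave a short proof for order isomorphisms and
compact manifolds, where $\Omega = M_2$ from the outset.
Lenz, Schmidt and Wirth \cite{LSW} treated order isomorphisms for general
Dirichlet forms and obtained, in the strongly local case and under mild
assumptions, a distance preserving map between the completions.
Their approach rests on capacities, nests and quasi-homeomorphisms, and in their
generality $h$ need not be constant.

The proof below never needs to know that the exceptional sets are smaller than
null sets.
Two observations make this possible.
First, $U^* U$ is the multiplication by a function which vanishes off
$\tau(\Omega)$ and equals $h^2 \circ \tau^{-1}$ on $\tau(\Omega)$.
Since $U^* U$ is again intertwining, this function is constant.
So in one step one obtains that $h$ is constant, that $\tau(\Omega)$ has full
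measure, that $U$ is bijective and that the two spaces $H^1_0$ coincide.
Secondly, truncated distance functions are multipliers of $H^1_0$, and therefore
equal spaces $H^1_0$ force equal distances.
In addition, one application of Fubini's theorem shows that $\tau$ is injective
and that the dimensions agree, and the smoothness of the extension of $\tau$
requires no further analysis.
Strict positivity of the heat kernel is not used.
The deepest tool is interior elliptic regularity.

Several ideas are borrowed.
The reduction to point evaluations on test functions, the comparison of principal
symbols, the passage from $L_p$ to $L_2$ and the use of regularity in capacity in
Section~\ref{S3} are from \cite{ABE}.
That an intertwining order isomorphism is a multiple of a unitary operator was
found for graphs by Keller, Lenz, Schmidt and Wirth \cite{KLSW}, and the idea to
consider $U^* U$ is taken from \cite{LSW} Theorem~2.3.
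Here it is used before $U$ is known to be invertible.
That a form determines a distance is the principle behind the intrinsic metric
\cite{Stu}, which is also exploited in \cite{LSW}.
No result of these papers is assumed.

The note is arranged as follows.
In Section~\ref{S2} we show that $H^1_0$ determines the distance and in
Section~\ref{S3} that it determines a manifold which is regular in capacity.
In Section~\ref{S4} we analyse the operator $U$ and deduce Theorem~\ref{tmain}.

\section{Distances} \label{S2}

We call $\Omega$ a {\bf common part} of two Riemannian manifolds $M_1$ and $M_2$
if it is an open Riemannian submanifold of both, with the same smooth structure
and metric tensor, and $|M_1 \setminus \Omega| = |M_2 \setminus \Omega| = 0$.
Then $\Omega$ is dense in both manifolds and $L_2(M_1) = L_2(\Omega) = L_2(M_2)$.
So one can compare $H^1_0(M_1)$ and $H^1_0(M_2)$ as subspaces of $L_2(\Omega)$.
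Let $d_j$ denote the Riemannian distance of $M_j$.

\begin{prop} \label{pdist}
Let $\Omega$ be a common part of two connected Riemannian manifolds $M_1$ and
$M_2$.
If $H^1_0(M_1) = H^1_0(M_2)$, then $d_1(x,y) = d_2(x,y)$ for all
$x,y \in \Omega$.
\end{prop}

We need two standard properties of Lipschitz functions, and recall their proofs.

\begin{lemma} \label{llip}
Let $f$ be a bounded measurable function on a connected Riemannian manifold~$M$.
\begin{itemize}
\item[\rm (i)]
The function $f$ is a.e.\ equal to a $1$-Lipschitz function if and only if
$f \in H^1_\loc(M)$ and $|\nabla f| \leq 1$ a.e.
\item[\rm (ii)]
In that case $f \varphi \in H^1_0(M)$ for all $\varphi \in H^1_0(M)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) On a Euclidean ball this is classical: one uses difference quotients in one
direction and mollifiers in the other (cf.\ \cite{EvG} Section~4.2.3).
Let $\lambda > 1$.
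Cover $M$ by countably many normal coordinate balls, so small that the coordinate
maps and their inverses are $\lambda$-Lipschitz.
If $f$ is $1$-Lipschitz, then the Euclidean statement gives $f \in H^1_\loc(M)$
and $|\nabla f| \leq \lambda^2$ a.e.
Conversely, if $f \in H^1_\loc(M)$ and $|\nabla f| \leq 1$ a.e., then $f$ has a
continuous representative, which is $\lambda^2$-Lipschitz on each of the balls.
Subdividing a curve from $x$ to $y$ one sees that for this representative
$|f(x) - f(y)|$ is at most $\lambda^2$ times the length of the curve.
In both cases let $\lambda \downarrow 1$.

(ii) By the product rule, multiplication by $f$ is bounded on $H^1(M)$.
It maps test functions to compactly supported elements of $H^1(M)$, and these
belong to $H^1_0(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdist}]
Fix $x,y \in \Omega$.
The function $f = d_2(x,\cdot\,) \wedge d_2(x,y)$ is bounded and $1$-Lipschitz on
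$M_2$.
If $\varphi \in C_c^\infty(M_1)$, then $\varphi \in H^1_0(M_2)$, so
\[
f \varphi \in H^1_0(M_2) = H^1_0(M_1)
\]
by Lemma~\ref{llip}(ii).
Hence $f|_\Omega$, viewed as a function defined a.e.\ on $M_1$, belongs to
$H^1_\loc(M_1)$.
On the open set $\Omega$ its weak gradient is the same whether it is computed in
$M_1$ or in $M_2$.
So $|\nabla f| \leq 1$ a.e.\ on $\Omega$, that is, a.e.\ on $M_1$.
By Lemma~\ref{llip}(i) there is a $1$-Lipschitz function on $M_1$ which equals $f$
a.e.\ on $\Omega$, and then everywhere on $\Omega$ by continuity.
Therefore $d_2(x,y) = f(y) - f(x) \leq d_1(x,y)$.
Now interchange $M_1$ and $M_2$.
\end{proof}

\section{Completions} \label{S3}

Regularity in capacity enters only through the next proposition.

\begin{prop} \label{pcompl}
In the situation of Proposition~{\rm \ref{pdist}}, suppose that
$H^1_0(M_1) = H^1_0(M_2)$ and that both manifolds are regular in capacity.
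Then the identity map of $\Omega$ extends to a homeomorphism from $M_2$ onto
$M_1$.
\end{prop}
\begin{proof}
By Proposition~\ref{pdist} the spaces $\widetilde M_1$ and $\widetilde M_2$ are
completions of one and the same metric space $\Omega$.
We identify them and call the result $X$.
It suffices to show that the subsets $M_1$ and $M_2$ of $X$ are equal.

Let $x \in M_1$ and choose $\varphi \in C_c^\infty(M_1)$ with $\varphi(x) = 1$.
Being Lipschitz, $\varphi$ has a continuous extension $\tilde \varphi$ to $X$.
The set $\supp \varphi$ is compact, hence closed in $X$, and $M_1$ is dense in
$X$.
So $\tilde \varphi$ vanishes off $\supp \varphi$ and $\tilde \varphi \in C_c(X)$.
Moreover, $\tilde \varphi|_{M_2}$ and $\varphi$ define the same element of
$L_2(\Omega)$, whence $\tilde \varphi|_{M_2} \in H^1_0(M_2)$.
Since $M_2$ is regular in capacity, $\tilde \varphi$ vanishes on
$X \setminus M_2$.
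Thus $x \in M_2$.
This proves that $M_1 \subset M_2$, and the other inclusion follows by symmetry.
\end{proof}

\section{Lattice homomorphisms} \label{S4}

In this section we show that an operator as in Condition~II provides a common
part on which the spaces $H^1_0$ agree.
Throughout, $M_1$ and $M_2$ are connected Riemannian manifolds, a priori of
different dimensions, and $p \in [1,\infty)$.

We use elliptic regularity in the following form (\cite{Fol} Theorem~6.33):
if $s \in \Ri$ and $u$ is a distribution with $\Delta u \in H^s_\loc$, then
$u \in H^{s+2}_\loc$.

\begin{lemma} \label{lsmooth}
Let $T \colon L_p(M_1) \to L_p(M_2)$ be a bounded intertwining operator and let
$\varphi \in C_c^\infty(M_1)$.
Then $T \varphi$ has a smooth representative and
$\Delta_2 T \varphi = T \Delta_1 \varphi$.
\end{lemma}
\begin{proof}
On either manifold, a test function $\psi$ satisfies
$\psi - S_t \psi = \int_0^t S_s \Delta \psi \, ds$ in $L_2$, and by consistency
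also in $L_p$.
Hence $t^{-1} (\varphi - S^{(1)}_t \varphi) \to \Delta_1 \varphi$ in $L_p(M_1)$
as $t \downarrow 0$.
Moreover, if $\psi \in C_c^\infty(M_2)$, then
\[
\int_{M_2} (u - S^{(2)}_t u) \, \psi
= \int_0^t \int_{M_2} (S^{(2)}_s u) \, \Delta_2 \psi \; ds
\]
for all $u \in L_2(M_2) \cap L_p(M_2)$ by self-adjointness, and for all
$u \in L_p(M_2)$ by density.
Take $u = T \varphi$, divide by $t$ and let $t \downarrow 0$.
This gives $T \Delta_1 \varphi = \Delta_2 T \varphi$ as distributions.
By iteration,
$\Delta_2^n T \varphi = T \Delta_1^n \varphi \in L_{1,\loc} \subset H^{-d}_\loc$
for all $n \in \Ni$, where $d = \dim M_2$.
So $T \varphi \in H^{2n-d}_\loc$ for all $n$, and $T \varphi$ is smooth by the
Sobolev embedding.
\end{proof}

From now on the image of a test function always means the smooth representative.

\begin{prop} \label{plocal}
Let $U \colon L_p(M_1) \to L_p(M_2)$ be an intertwining lattice homomorphism with
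dense range.
Then the open set
\[
\Omega = \{ q \in M_2 : (U \varphi)(q) \neq 0
            \mbox{ for some } \varphi \in C_c^\infty(M_1) \}
\]
satisfies $|M_2 \setminus \Omega| = 0$.
There are a smooth function $h \colon \Omega \to (0,\infty)$ and an isometry
$\tau$ from $\Omega$ onto an open subset of $M_1$ such that
\begin{equation} \label{ecomp}
(U \varphi)(q) = h(q) \, \varphi(\tau(q))
\end{equation}
for all $q \in \Omega$ and $\varphi \in C_c^\infty(M_1)$.
\end{prop}
\begin{proof}
The space $U C_c^\infty(M_1)$ is dense in $L_p(M_2)$ and its elements vanish off
$\Omega$.
So $|M_2 \setminus \Omega| = 0$.

Let $q \in \Omega$.
Then $\varphi \mapsto (U \varphi)(q)$ is a non-zero positive functional on
$C_c^\infty(M_1)$, so it is given by a non-zero Radon measure
(\cite{EvG} Corollary~1.8.1).
If the support of this measure contained two points, then there would be test
functions $\varphi$ and $\psi$ with $\varphi \wedge \psi = 0$ such that
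$U \varphi$ and $U \psi$ are both strictly positive at $q$, and hence near $q$.
This contradicts $U \varphi \wedge U \psi = 0$.
So the measure is a point mass, which defines $h(q) > 0$ and $\tau(q) \in M_1$
satisfying (\ref{ecomp}).

Choose a chart $(W,x)$ around $\tau(q)$ and $\chi \in C_c^\infty(W)$ with
$\chi(\tau(q)) \neq 0$.
By (\ref{ecomp}) the open neighbourhood $\{ U \chi \neq 0 \}$ of $q$ is mapped by
$\tau$ into $\{ \chi \neq 0 \} \subset W$, and on this neighbourhood
\[
x^i \circ \tau = \frac{U(x^i \chi)}{U \chi}
\qquad \mbox{and} \qquad
h = \frac{U \chi}{\chi \circ \tau} \; .
\]
Therefore $\tau$ and $h$ are smooth.

If $u$ and $w$ are smooth, then $\Delta(w \, u^2) = -2 w \, |\nabla u|^2$ at each
zero of $u$.
Let $\alpha$ be a covector at $\tau(q)$ and choose $\varphi \in C_c^\infty(M_1)$
with value $0$ and differential $\alpha$ at $\tau(q)$.
Evaluating $\Delta_2 U(\varphi^2) = U \Delta_1(\varphi^2)$ at $q$ and dividing by
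$-2 h(q)$ gives
\begin{equation} \label{esymb}
|\tau^* \alpha|^2 = |\alpha|^2 .
\end{equation}
So $\tau$ is a submersion, and in suitable local coordinates it is a projection
$A \times B \to A$ of a product of open boxes.
In particular $\tau$ is an open map.
Moreover, if $V \subset \Omega$ is open and $E \subset M_1$ is a Borel set, then
$V$ is a countable union of such products and Fubini's theorem gives
\begin{equation} \label{efub}
|V \cap \tau^{-1}(E)| = 0
\quad \Longrightarrow \quad
|\tau(V) \cap E| = 0 .
\end{equation}

Now let $V_1, V_2 \subset \Omega$ be disjoint open sets of finite measure.
By density there are $\varphi_1,\varphi_2,\ldots \in C_c^\infty(M_1)$ such that
$U \varphi_n \to \one_{V_1}$ a.e.
Set $E = \{ y \in M_1 : \varphi_n(y) \to 0 \}$.
By (\ref{ecomp}), almost every point of $V_1$ is mapped into $M_1 \setminus E$
and almost every point of $V_2$ is mapped into $E$.
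So $\tau(V_1) \cap E$ and $\tau(V_2) \setminus E$ are null sets by (\ref{efub}).
Their union contains the open set $\tau(V_1) \cap \tau(V_2)$, which is therefore
empty.
Hence $\tau$ is injective.
Consequently the factors $B$ have dimension zero and $\tau$ is a diffeomorphism
onto its open image.
By (\ref{esymb}) it is an isometry.
\end{proof}

We use $\tau$ to identify $\Omega$ with $\tau(\Omega)$.
Then $\Omega$ is an open Riemannian submanifold of both $M_1$ and $M_2$.

\begin{prop} \label{pconst}
In the situation of Proposition~{\rm \ref{plocal}} the function $h$ is constant,
$\Omega$ is a common part of $M_1$ and $M_2$, and $H^1_0(M_1) = H^1_0(M_2)$.
\end{prop}
\begin{proof}
One has $h \leq \|U\|$, since a non-zero test function $\varphi$ supported in the
open set $\{ h > \|U\| \}$ would satisfy $\|U \varphi\|_p > \|U\| \, \|\varphi\|_p$.
Hence $U \varphi = h \, \varphi|_\Omega$ for all $\varphi \in L_p(M_1)$ by density,
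and the same formula defines a bounded operator $T \colon L_2(M_1) \to L_2(M_2)$.
This operator is intertwining, because it agrees with $U$ on the dense subspace
$L_2(M_1) \cap L_p(M_1)$, which is invariant under $S^{(1)}$.
Taking adjoints gives $S^{(1)}_t T^* = T^* S^{(2)}_t$.
So $T^* T$ commutes with $S^{(1)}$.
But $T^* T$ is the multiplication by the function
\[
m = \begin{cases}
      h^2 & \mbox{on } \Omega, \\
      0   & \mbox{on } M_1 \setminus \Omega.
    \end{cases}
\]
Apply Lemma~\ref{lsmooth} to $T^* T$, with $p = 2$ and with both manifolds equal
to $M_1$.
It shows that $m$ is a.e.\ equal to a smooth function $\tilde m$ on $M_1$ and that
$\Delta_1(\tilde m \, \varphi) = \tilde m \, \Delta_1 \varphi$, that is,
\[
2 \, \nabla \tilde m \cdot \nabla \varphi = \varphi \, \Delta_1 \tilde m
\]
for all $\varphi \in C_c^\infty(M_1)$.
Given $y \in M_1$, choose $\varphi$ equal to $\tilde m - \tilde m(y)$ near $y$ to
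obtain $|\nabla \tilde m|(y) = 0$.
Since $M_1$ is connected, $\tilde m$ is constant.
The constant is strictly positive, as $m > 0$ on the non-empty open set $\Omega$.
Therefore $|M_1 \setminus \Omega| = 0$ and $h$ is constant.

So $\Omega$ is a common part and $T$ is a non-zero multiple of the identity on
$L_2(\Omega)$.
As $T$ is intertwining, $S^{(1)} = S^{(2)}$ on $L_2(\Omega)$.
Then $\Delta_1 = \Delta_2$ and
$H^1_0(M_1) = D(\Delta_1^{1/2}) = D(\Delta_2^{1/2}) = H^1_0(M_2)$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{tmain}]
`I$\Rightarrow$II'.
Composition with an isometry preserves the order, the integral, the test
functions and the form.
So it is an intertwining order isomorphism on $L_2$, and by consistency on $L_p$.

`II$\Rightarrow$I'.
Let $U$ be as in Condition~II and let $\Omega$, $h$ and $\tau$ be as in
Proposition~\ref{plocal}.
By Propositions~\ref{pconst} and \ref{pcompl} the function $h$ is a constant
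$c > 0$ and $\tau$ extends to a homeomorphism $\hat \tau$ from $M_2$ onto $M_1$.
If $\varphi \in C_c^\infty(M_1)$, then the continuous functions $U \varphi$ and
$c \, \varphi \circ \hat \tau$ agree on the dense set $\Omega$, hence on $M_2$.
For any $q \in M_2$ one can choose $\varphi$ with $\varphi(\hat \tau(q)) \neq 0$.
Then $(U \varphi)(q) \neq 0$, which means that $q \in \Omega$.
Thus $\Omega = M_2$, and $\tau = \hat \tau$ is an isometry from $M_2$ onto $M_1$.

By density $U \varphi = c \, \varphi \circ \tau$ for all $\varphi \in L_p(M_1)$.
In particular $U$ is bijective, so it is an order isomorphism.
\end{proof}

\end{document}
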